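\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[2]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Int}{Int}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Strength of convergence and measure accumulation]
{Strength of convergence and measure accumulation in arbitrary
transformation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transformation group, orbit space, $k$-times convergence,
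stability subgroup, multiplicity of a representation}

\begin{abstract}
Let $(G,X)$ be a locally compact transformation group. For free
second-countable actions and locally closed limit orbits, Archbold and an
Huef proved that strength of convergence in $X/G$ is equivalent to
accumulation of Haar measure along orbits. We prove this equivalence with no
hypothesis on the stability subgroups, the orbits or countability. Haar
measure is replaced by a canonical family of measures on each orbit; one
measure per orbit type cannot suffice, even for $G=\Z$. The least
accumulation in the family is the strength of convergence, and along
universal nets the greatest is a total multiplicity in the spectrum of
$C_0(X)\rtimes G$. When the stability subgroups converge, the three counts
agree, and when they are infinite they grow at the same rate.
\end{abstract}
\maketitle

\section{Introduction}

Let a locally compact Hausdorff group $G$, with right Haar measure $\nu$, act
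continuously on a locally compact Hausdorff space $X$. If the action is not
proper, then orbits may fold and approach a limit orbit several times over,
as they do in the examples of Green \cite{Green} and Rieffel \cite{Rieffel}.
Archbold and Deicke \cite{AD} captured this in the notion of $k$-times
convergence of a sequence $(x_n)$ to a point $z$. Suppose that $(G,X)$ is
free and second countable and that $G\cdot z$ is locally closed. Archbold and
an Huef \cite[Theorem~1.1]{AaH} proved that $k$-times convergence is then
equivalent to the ratios
\begin{equation}\label{eq-ratio}
\frac{\nu(\{s:s\cdot x_n\in V\})}{\nu(\{s:s\cdot z\in V\})}
\end{equation}
having limit infimum at least $k$ for all small open neighbourhoods $V$ of
$z$. They also proved it equivalent to a lower multiplicity number in the
spectrum of $C_0(X)\rtimes G$ being at least $k$.

This theorem was extended to principal groupoids in \cite{HaH}, and
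$C^*$-dynamical systems with free action on the spectrum were studied in
\cite{AaH2}. The closest work to ours is \cite{AaH3}, where the stability
subgroups $S_x=\{s:s\cdot x=x\}$ may be non-trivial. The equivalence obtained
there is for second-countable actions of abelian groups, and the arguments
assume that $S_{x_n}\to S_z$. The passage from measure to topology in
\cite[Proposition~3.5]{AaH3} allows non-abelian groups, but its hypotheses
include that the stability subgroups are normal and converge, that $S_z$ is
compact and that $G\cdot z$ is locally closed. Multiplicities for compact
groups with discontinuous stability subgroups are computed in \cite{AaH4}.

Our aim is to prove the equivalence of topological and measure-theoretic
counting for every transformation group. We start with the two counts.

Let $\KK$ be the set of compact symmetric neighbourhoods of $e$ in $G$. For
$K\in\KK$, a subset of $X$ is \emph{$K$-separated} if $y'\notin K\cdot y$
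whenever $y,y'$ are distinct members of it. Let $\sep(x,V,K)$ be the supremum
of the cardinalities of the finite $K$-separated subsets of $V\cap G\cdot x$.
A net $(x_n)$ \emph{converges $k$-times in $X/G$ to $z$} if, for every
$K\in\KK$,
\begin{equation}\label{eq-ktimes}
\liminf_n\sep(x_n,V,K)\geq k\quad\text{for all neighbourhoods $V$ of $z$.}
\end{equation}
For a sequence in a second-countable transformation group, a diagonal
argument shows that this means that there are $t_n^{(1)},\dots,t_n^{(k)}\in G$
such that $t_n^{(i)}\cdot x_n\to z$ and, for $i\neq j$, the sets
$t_n^{(j)}S_{x_n}(t_n^{(i)})^{-1}$ eventually miss each compact set. So we
recover the definition of \cite{AaH} for free actions, and that of
\cite{AaH3} for normal stability subgroups.

For $F\in C_c(G)^+$ and $y\in X$, consider the occupation measure
\[
\mu_y^F(E)=\int_G F(s)1_E(s\cdot y)\,d\nu(s)\qquad(E\subset X\text{ Borel}).
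\]
A \emph{gauge} is a non-zero $f\in C_c(G)^+$. We define $\nu_x^f$ to be the
smallest Borel measure on $X$ which dominates $\mu_y^f$ for all
$y\in G\cdot x$. If $S_x$ is trivial then
$\nu_x^f(E)=\|f\|_\infty\,\nu(\{s:s\cdot x\in E\})$, so for free actions
every gauge gives the ratios \eqref{eq-ratio}. If $S_x$ is normal then
$\nu_x^f$ is the image of a right Haar measure on $G/S_x$, as in \cite{AaH3}.

\begin{thm}\label{thm-main}
Let $(G,X)$ be any locally compact Hausdorff transformation group, $z\in X$,
$(x_n)$ a net in $X$ and $k$ a positive integer. The following conditions are
equivalent:
\begin{enumerate}
\item $(x_n)$ converges $k$-times in $X/G$ to $z$;
\item for every gauge $f$ and every open neighbourhood $V$ of $z$,
\[\liminf_n\nu_{x_n}^f(V)\geq k\,\nu_z^f(V);\]
\item there is a real $R>k-1$ such that, for every gauge $f$, all
sufficiently small open neighbourhoods $V$ of $z$ satisfy
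\[\liminf_n\nu_{x_n}^f(V)\geq R\,\nu_z^f(V);\]
\item there is a real $R>k-1$ such that, for every gauge $f$, the point $z$
has a base of compact neighbourhoods $W$ satisfying
\[\liminf_n\nu_{x_n}^f(W)\geq R\,\nu_z^f(W).\]
\end{enumerate}
\end{thm}

All quantities are taken in $[0,\infty]$, with $0\cdot\infty=0$. A family of
measures is unavoidable: no choice of one Haar measure on each quotient of
$\Z$ makes the theorem true for $G=\Z$ (Example~\ref{ex-Z}). Also, $R$ must
be independent of $f$ (Example~\ref{ex-motion}).

Write $\Ind(x,\sigma)$ for the irreducible representation of
$C_0(X)\rtimes G$ induced from $\sigma\in\widehat{S_x}$, and put
$\pi_x=\Ind(x,1)$. The condition $M_L(\pi_z,(\pi_{x_n}))\geq k$ cannot be
added to Theorem~\ref{thm-main} (Example~\ref{ex-free}). Multiplicities
reappear if we ask for accumulation in \emph{some} gauge. Say that $(x_n)$
\emph{converges weakly $k$-times} to $z$ if \eqref{eq-ktimes} holds for some
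$K\in\KK$. Call $G\cdot z$ \emph{embedded} if $G/S_z\to G\cdot z$ is a
homeomorphism.

\begin{thm}\label{thm-weak}
In the setting of Theorem~\ref{thm-main}, the following conditions are
equivalent:
\begin{enumerate}
\item $(x_n)$ converges weakly $k$-times to $z$;
\item there is a gauge $f$ such that
$\liminf_n\nu_{x_n}^f(V)\geq k\,\nu_z^f(V)$ for all sufficiently small open
neighbourhoods $V$ of $z$;
\item condition \textup{(2)} holds with some real $R>k-1$ in place of $k$.
\end{enumerate}
If the net is universal, they are also equivalent to
\begin{enumerate}\setcounter{enumi}{3}
\item $\displaystyle\sum_{\sigma\in\widehat{S_z}}
(\dim\sigma)\,M_L(\Ind(z,\sigma),(\pi_{x_n}))\geq k$,
\end{enumerate}
and, if in addition $G\cdot z$ is embedded, to
\begin{enumerate}\setcounter{enumi}{4}
\item there are a gauge $f$ and a base of compact neighbourhoods $W$ of $z$
such that $\liminf_n\nu_{x_n}^f(W)>(k-1)\nu_z^f(W)$.
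\end{enumerate}
\end{thm}

Every net has a universal subnet, and Example~\ref{ex-Z} shows why one has to
pass to a subnet in (4).

We say that \emph{the stability subgroups converge along $(x_n)$} if, for
each neighbourhood $O$ of $S_z$ in the space of closed subgroups of $G$,
there is a neighbourhood $V$ of $z$ such that, eventually, $S_y\in O$ for all
$y\in V\cap G\cdot x_n$. This holds if $x\mapsto S_x$ is continuous at $z$,
in particular if $S_z$ is trivial. It also holds if the $S_{x_n}$ are normal
and converge to $S_z$. Under this hypothesis all five conditions of
\cite[Theorem~1.1]{AaH} carry over, with any one gauge
(Corollary~\ref{cor-five}).

Finally, $k$ may be allowed to vary with $n$. This goes beyond \cite{AaH}
even for free actions, because it determines how fast an infinite
multiplicity diverges. The numbers $d(\pi,\phi,N)$ are those used to define
multiplicity; see \S\ref{sec-prelim}.

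\begin{thm}\label{thm-growth}
In the setting of Theorem~\ref{thm-main}, let $(k_n)$ be any net of positive
reals with the same index set as $(x_n)$, and let $\phi$ be a pure state
associated with $\pi_z$. Put
\[
\mathbf s=\inf_{V,K}\liminf_n\frac{\sep(x_n,V,K)}{k_n},\qquad
\mathbf m=\inf_{N\in\NN}\liminf_n\frac{d(\pi_{x_n},\phi,N)}{k_n}.
\]
Let $\mathbf a_f$ be the supremum of the $R\geq0$ such that
$\liminf_n\nu_{x_n}^f(V)/k_n\geq R\,\nu_z^f(V)$ for all sufficiently small
open neighbourhoods $V$ of $z$. Then $\mathbf s=\inf_f\mathbf a_f$. If the
stability subgroups converge along $(x_n)$, then
$\mathbf s=\mathbf a_f=\mathbf m$ for every gauge $f$.
\end{thm}

The main difficulty is that a single fold of a nearby orbit looks like $G/H$
for an unknown closed subgroup $H$ of $S_z$, and so may carry much more
measure than the piece of $G/S_z$ beneath it. We need one gauge which makes
this excess small for all $H$ at once, although $S_z$ need not be amenable
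and $S_z/H$ need not have an invariant measure. We build it from a Green
function on $S_z$, using the classical maximum principle
(Lemma~\ref{lem-green}).

The measures $\nu_x^f$ are constructed in \S\ref{sec-prelim}. In
\S\ref{sec-measure} we compare them with separated sets, uniformly in $x$,
and in \S\ref{sec-mult} we estimate multiplicities. The three theorems are
proved in \S\ref{sec-main}, and \S\ref{sec-examples} contains the examples.

\section{Preliminaries}\label{sec-prelim}

We fix $(G,X)$ and $z$, and write $S=S_z$ and $A=C_0(X)\rtimes G$. Radon
measures are taken to be inner regular on all Borel sets. For
$\chi\in C_c(X)$ the integral $\int\chi\,d\mu_y^F$ is continuous in $y$.
Hence $y\mapsto\mu_y^F(E)$ is lower semicontinuous when $E$ is open and upper
semicontinuous when $E$ is compact.

We use the following facts from \cite[Appendix~H]{W}. The set $\Sigma$ of
closed subgroups of $G$ is a compact Hausdorff space in the Fell topology,
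whose subbasic open sets consist of the subgroups missing a given compact set
or meeting a given open set. The set
$Y=\{(y,H)\in X\times\Sigma:H\subset S_y\}$ is closed. There are right Haar
measures $\alpha_H$ on the $H\in\Sigma$ such that
$(H,p)\mapsto\int_H\Psi(h,p)\,d\alpha_H(h)$ is continuous whenever $\Psi$ is
jointly continuous in $h\in G$ and a parameter $p$, with compact support in
$G$ locally uniformly in $p$. The modular functions satisfy
\begin{equation}\label{eq-modular}
\begin{split}
\int_HF(h_0h)\,d\alpha_H(h)&=\Delta_H(h_0)\int_HF\,d\alpha_H,\\
\int_HF(h^{-1})\Delta_H(h)\,d\alpha_H(h)&=\int_HF\,d\alpha_H.
\end{split}
\end{equation}
The first formula, with $F\in C_c(G)^+$ and $F(e)>0$, extends
$(h_0,H)\mapsto\Delta_H(h_0)$ to a continuous non-negative function on
$G\times\Sigma$.

For a gauge $f$, $u\in G$, $H\in\Sigma$ and $F\in C_c(G)$, put
\[
D_f(u,H)=\sup_{t\in G}\int_Hf(uht)\,d\alpha_H(h),\qquad
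T_HF(u)=\frac{\int_HF(uh)\,d\alpha_H(h)}{D_f(u,H)}.
\]
The first integral depends only on $Ht$, and vanishes unless $Ht$ meets
$u^{-1}\supp f$. So the supremum is a maximum over $t\in u^{-1}\supp f$. It
follows that $D_f$ is continuous and strictly positive, and that $T_HF(u)$ is
continuous in $(u,H)$. Also $D_f(uh,H)=\Delta_H(h)D_f(u,H)$ for $h\in H$, so
$T_HF\in C_c(G/H)$. The operator $T_H$ depends on $f$, but not on the
normalisation of $\alpha_H$.

\begin{lemma}\label{lem-measures}
Let $f$ be a gauge. For each $H\in\Sigma$, the map $T_H$ takes $C_c(G)^+$
onto $C_c(G/H)^+$, and there is a Radon measure $\nu_H^f$ of full support on
$G/H$ such that $\int F\,d\nu=\int T_HF\,d\nu_H^f$ for $F\in C_c(G)$. The
measure $\nu_x^f$ exists and is the image of $\nu_{S_x}^f$ under
$uS_x\mapsto u\cdot x$. Moreover:
\begin{enumerate}
\item for $F\in C_c(G)^+$ and Borel $E\subset X$,
\[\mu_x^F(E)=\int_{\{uS_x\,:\,u\cdot x\in E\}}T_{S_x}F\,d\nu_{S_x}^f;\]
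\item if $E\subset G$ is compact and $0\leq c<\nu_x^f(E\cdot x)$, then there
are finitely many $t_i\in(\supp f)^{-1}E$ and disjoint compact sets
$C_i\subset E\cdot x$ such that $\sum_i\mu^f_{t_i\cdot x}(C_i)>c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\xi\in C_c(G/H)^+$, choose $F_1\in C_c(G)^+$ with $T_HF_1>0$ on
$\supp\xi$. Then $T_H(\xi F_1/T_HF_1)=\xi$. The substitution
$u\mapsto uh^{-1}$ and \eqref{eq-modular} give
\[
\int F\,(T_HF')\,d\nu=\int F'\,(T_HF)\,d\nu\qquad(F,F'\in C_c(G)).
\]
Choosing $F'$ with $T_HF'=1$ on $\supp F$, we see that $T_HF=0$ implies
$\int F\,d\nu=0$. So $T_HF\mapsto\int F\,d\nu$ is a well-defined faithful
positive functional. This gives $\nu_H^f$. The image of $F\nu$ in $G/H$ is
$(T_HF)\nu_H^f$, which is (1).

Let $\lambda$ be the image of $\nu_{S_x}^f$ in $X$, and put
$f_t(u)=f(ut^{-1})$. Then $\mu_{t\cdot x}^f=\mu_x^{f_t}$ and
$T_{S_x}f_t\leq1$, so $\mu_{t\cdot x}^f\leq\lambda$. Let $E\subset G$ be
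compact and $\delta>0$. Finitely many of the open sets
$\{T_{S_x}f_t>1-\delta\}$, with $t\in(\supp f)^{-1}E$, cover $ES_x/S_x$.
Partition $ES_x/S_x$ accordingly and approximate the pieces from inside by
compact sets. For small $\delta$ this proves (2) with $\lambda$ in place of
$\nu_x^f$. By inner regularity, every measure dominating all the
$\mu_{t\cdot x}^f$ therefore dominates $\lambda$. Thus $\lambda=\nu_x^f$.
\end{proof}

If $G$ is abelian, $\nu_H^f$ is $D_f(e,H)$ times the quotient measure of
$\nu$ by $\alpha_H$ used in \cite{AaH3}. This factor is continuous in $H$, so
it does not affect the limits of the measure ratios when $S_{x_n}\to S_z$.

Next we recall lower multiplicity from \cite{A,AS}. Let $\NN$ be the usual
base of weak$^*$-open neighbourhoods of $0$ in $A^*$. For a representation
$\pi$ of $A$, a pure state $\phi$ and $N\in\NN$, let $d(\pi,\phi,N)$ be the
supremum of the cardinalities of finite orthonormal sets of vectors $\eta$
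with $\langle\pi(\cdot)\eta,\eta\rangle\in\phi+N$. If $\phi$ is associated
with $\rho\in\hat A$ and $(\rho_n)$ is a net in $\hat A$, then
\[M_L(\rho,(\rho_n))=\inf_{N\in\NN}\liminf_nd(\rho_n,\phi,N).\]
This does not depend on $\phi$, and is positive exactly when $\rho_n\to\rho$.

For induced representations we refer to \cite[Chapter~6]{F} and \cite{W}. By
the imprimitivity theorem, induction is an equivalence between the unitary
representations $\tau$ of $S$ and the non-degenerate representations of
$A_z=C_0(G/S)\rtimes G$. Composing with the natural map $A\to M(A_z)$ gives
$\Ind(z,\tau)$. Since $G/S\to X$ is injective, the Stone--Weierstrass theorem
shows that $C_0(X)$ has strictly dense image in $C_b(G/S)$. So $A$ and $A_z$
generate the same von Neumann algebra in each such representation. In
particular, the $\Ind(z,\sigma)$ with $\sigma\in\hat S$ are irreducible and
mutually inequivalent.

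For $(y,H)\in Y$, let $\pi_{y,H}$ be induced from evaluation at $y$ and the
trivial representation of $H$, so that $\pi_y=\pi_{y,S_y}$. It acts on the
completion of the space of functions
\[[F]_H(u)=\int_HF(uh)\Delta_H(h)^{1/2}\,d\alpha_H(h)\qquad(F\in C_c(G))\]
for the norm $\|\xi\|^2=\int_{G/H}|\xi(u)|^2D_f(u,H)^{-1}\,d\nu_H^f$. Here
any gauge may be used, because Lemma~\ref{lem-measures} gives
\begin{equation}\label{eq-inner}
\langle\xi,[F]_H\rangle=\int_G\xi\overline F\,d\nu.
\end{equation}
The action of $b\in C_c(G\times X)$ is
\begin{equation}\label{eq-action}
(\pi_{y,H}(b)\xi)(u)
=\int_Gb(uw^{-1},u\cdot y)\Delta_G(uw^{-1})^{1/2}\xi(w)\,d\nu(w).
\end{equation}
By induction in stages, $\pi_{z,H}\simeq\Ind(z,\Ind_H^S1)$. For compact
$E\subset G$, let $Q_E$ be multiplication by the characteristic function of
$EH/H$. If $y\in G\cdot x$, we identify $\pi_y$ with $\pi_x$ by right
translation. The projection $Q_E$ for $\pi_y$ then becomes multiplication by
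$1_{E\cdot y}$ on the orbit $G\cdot x$.

\subsection*{Remark on hypotheses}
In the second-countable case, locally closed orbits are embedded
\cite[Theorem~1]{Gl}. If $G\cdot z$ is embedded, then $\nu_z^f$ is finite on
some neighbourhood of $z$. The other case is covered by the following version
of \cite[Lemma~2.1]{AaH}.

\begin{lemma}\label{lem-embedded}
If $G\cdot z$ is not embedded, then every net which converges once in $X/G$
to $z$ converges $k$-times for all $k$.
\end{lemma}

\begin{proof}
Suppose that $\sep(z,V,K)<\infty$ for some neighbourhood $V$ of $z$ and some
$K$. A maximal separated set gives a compact $E\subset G$ with
$V\cap G\cdot z\subset E\cdot z$. For each open neighbourhood $U$ of $e$, the
compact set $(E\setminus US)\cdot z$ misses $z$. So $U\cdot z$ is a
neighbourhood of $z$ in $G\cdot z$, and $G\cdot z$ is embedded, a
contradiction. Hence, for every open neighbourhood $V$ of $z$, the set
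$\{x:\sep(x,V,K)\geq k\}$ contains $z$. This set is invariant, and it is open
because $K$ is compact. So it eventually contains $x_n$.
\end{proof}

\begin{lemma}\label{lem-scale}
Suppose that the stability subgroups converge along $(x_n)$, and let
$K,K'\in\KK$. For every sufficiently small neighbourhood $V$ of $z$ we have
$\sep(x_n,V,K)=\sep(x_n,V,K')$ eventually.
\end{lemma}

\begin{proof}
We claim that there are neighbourhoods $V$ of $z$ and $O$ of $S$ such that
$u\in K'S_y$ whenever $u\in K$, $y\in V$, $u\cdot y\in V$ and $S_y\in O$. If
not, there are nets with $y_i\to z$, $S_{y_i}\to S$, $u_i\to s\in S$ and
$u_i\notin K'S_{y_i}$. Take a symmetric open neighbourhood $U$ of $e$ with
$U^2\subset K'$. Eventually $Us$ contains $u_i$ and meets $S_{y_i}$, so that
$u_i\in U^2S_{y_i}$. This contradiction proves the claim. Thus, for small $V$
and eventually in $n$, every $K'$-separated subset of $V\cap G\cdot x_n$ is
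$K$-separated. Now interchange $K$ and $K'$.
\end{proof}

\section{Measure ratios and topological strength of convergence}
\label{sec-measure}

We first show that separated points contribute disjoint amounts of measure.

\begin{prop}\label{prop-lower}
Let $f$ be a gauge, $E\subset G$ compact, $V$ an open set containing
$E\cdot z$, and $0\leq c<\nu_z^f(E\cdot z)$. Put
$L=(\supp f)(\supp f)^{-1}E$, and let $K\in\KK$ contain $L^{-1}L$. Then $z$
has a neighbourhood $V'$ such that
\[\nu_x^f(V)\geq c\,\sep(x,V',K)\qquad\text{for all }x\in X.\]
\end{prop}

\begin{proof}
Take $t_i$ and $C_i$ from Lemma~\ref{lem-measures}(2) for the point $z$, and
disjoint open sets $V_i$ with $C_i\subset V_i\subset V$. By lower
semicontinuity, $\sum_i\mu_{t_i\cdot y}^f(V_i)>c$ for all $y$ in a
neighbourhood $V'$ of $z$. Each $\mu_{t_i\cdot y}^f$ is carried by $L\cdot y$
and dominated by $\nu_y^f$. Hence $\nu_y^f(V\cap L\cdot y)>c$ for $y\in V'$.
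As $y$ runs through a $K$-separated subset of $V'\cap G\cdot x$, the sets
$L\cdot y$ are disjoint and $\nu_y^f=\nu_x^f$.
\end{proof}

The reverse estimate rests on the next lemma, which holds for every locally
compact group $S$. The functions in it do not depend on $H$.

\begin{lemma}\label{lem-green}
Let $C\subset S$ be compact and $\epsilon>0$. There are $g,\Phi\in C_c(S)^+$
such that $\int\Phi\,d\alpha_S<(1+\epsilon)\int g\,d\alpha_S$ and
\[\int_Hg(sht^{-1})\,d\alpha_H(h)\leq\int_H\Phi(sh)\,d\alpha_H(h)\]
for all closed subgroups $H$ of $S$, all $s\in C$ and all $t\in S$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_S$ and $(a*b)(s)=\int a(st^{-1})b(t)\,d\alpha(t)$.
Choose $p\in C_c(S)^+$ of integral $1$ such that $\Omega=\{p>0\}$ is
symmetric and contains $C\cup\{e\}$. The $j$th convolution power $p_j$ has
integral $1$ and is strictly positive on $\Omega^j$. The closure of
$\Omega^3$ is a compact subset of $\Omega^4$, so there is $\Lambda>0$ with
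\begin{equation}\label{eq-harnack}
p(t)\leq\Lambda\,p_4(tt_0^{-1})\qquad(t\in S,\ t_0\in\Omega^2).
\end{equation}
Choose $\psi\in C_c(S)^+$ with $\psi\geq\|p\|_\infty$ on $\Omega^3$. For
$0<\theta<1$ and a positive integer $J$, set
\[g=\sum_{j=1}^J\theta^jp_j,\qquad\Phi=g*p+4\Lambda\psi.\]
Then $\int\Phi=\int g+4\Lambda\int\psi$. Since $\int g=\sum_j\theta^j$ can be
made arbitrarily large, we may fix $\theta$ and $J$ so that the first
assertion holds. Note that $g\leq\theta(p+g*p)$.

Fix $H$ and $s\in C$, and define $v,a\in C_c(S/H)^+$ by
\[
v(t)=\int_Hg(sht^{-1})\,d\alpha_H(h),\qquad
a(t)=\int_Hp(sht^{-1})\,d\alpha_H(h).
\]
The function $a$ vanishes off $\Omega^2H$. For $t\in\Omega^2$ we have
$p(\,\cdot\,t^{-1})\leq\psi$, and so
\[a\leq\gamma:=\int_H\psi(sh)\,d\alpha_H(h).\]
Let $P$ be the Markov operator $(Pw)(t)=\int p(r)w(rt)\,d\alpha(r)$. Then
\[(Pv)(t)=\int_H(g*p)(sht^{-1})\,d\alpha_H(h),\]
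and hence $v\leq\theta(a+Pv)$.

Let $v$ attain its maximum $v_0$ at $t_0$; we have $v_0\geq v(s)>0$. If
$a(t_0)$ were $0$, we would get $v_0\leq\theta v_0$. So $a(t_0)>0$, and we
may take $t_0\in\Omega^2$. Iterating $v\leq\gamma+Pv$ gives
$v\leq4\gamma+P^4v$. Now \eqref{eq-harnack} yields
\begin{align*}
v_0-(Pv)(e)&=\int p(t)\big(v_0-v(t)\big)\,d\alpha(t)\\
&\leq\Lambda\int p_4(tt_0^{-1})\big(v_0-v(t)\big)\,d\alpha(t)\\
&=\Lambda\big(v(t_0)-(P^4v)(t_0)\big)\leq4\Lambda\gamma.
\end{align*}
Thus $v_0\leq(Pv)(e)+4\Lambda\gamma=\int_H\Phi(sh)\,d\alpha_H(h)$.
\end{proof}

\begin{defn}
Let $K\in\KK$ and $\epsilon>0$. A gauge $f$ is \emph{$(K,\epsilon)$-flat} if,
for each closed subgroup $H$ of $S$, there is $F\in C_c(G)^+$ such that
\[T_HF>1\text{ on }K\cap S\qquad\text{and}\qquad T_SF(e)<1+\epsilon.\]
\end{defn}

\begin{prop}\label{prop-flat}
Let $\epsilon>0$.
\begin{enumerate}
\item For every $K\in\KK$ there is a $(K,\epsilon)$-flat gauge.
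\item Every gauge is $(K,\epsilon)$-flat for some $K\in\KK$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $g$ and $\Phi$ from Lemma~\ref{lem-green} with $C=K\cap S$. Let
$f_0$ be a gauge scaled so that $D_{f_0}(e,S)=1$, and define a gauge by
$f(u)=\int_Sg(r^{-1})f_0(ru)\,d\alpha_S(r)$. For $s\in S$ and $t\in G$,
\[f(st)=\int_Sg(sr^{-1})f_0(rt)\,d\alpha_S(r).\]
Integrating over $s$ shows that $D_f(e,S)=\int g\,d\alpha_S$. For $s\in C$
and $H\subset S$, replace $s$ by $sh$ and integrate over $H$.
Lemma~\ref{lem-green} then gives
$D_f(s,H)\leq\int_H\Phi(sh)\,d\alpha_H(h)$. So any extension
$\tilde\Phi\in C_c(G)^+$ of $\Phi$ satisfies $T_H\tilde\Phi\geq1$ on $C$ and
$T_S\tilde\Phi(e)<1+\epsilon$. Take $F=(1+\delta)\tilde\Phi$ with $\delta>0$
small.

(2) Given $H\subset S$, choose $t$ attaining the maximum in $D_f(e,H)$, and
put $F(u)=(1+\epsilon/2)f(ut)$. Then $T_SF(e)<1+\epsilon$, and
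$T_{H'}F(u)>1$ for all $(u,H')$ near $(e,H)$. The closed subgroups of $S$
form a compact subset of $\Sigma$, so one $K$ serves for all $H$.
\end{proof}

The next lemma takes over the role of the excision lemma
\cite[Lemma~3.2]{AaH}. It does not require uniqueness of limits in $X/G$.

\begin{lemma}\label{lem-dominate}
Let $f$ be $(K,\epsilon)$-flat. There are $B_0\in\KK$, an open neighbourhood
$V_1$ of $z$ and a finite set $\FF\subset C_c(G)^+$ such that, for all
$y\in V_1$ and all Borel $E\subset V_1$,
\[
\nu_y^f(E\cap KB_0\cdot y)\leq\max_{F\in\FF}\mu_y^F(E)
\quad\text{and}\quad
\max_{F\in\FF}\mu_z^F(E)\leq(1+\epsilon)\nu_z^f(E).
\]
\end{lemma}

\begin{proof}
By continuity and compactness there are a finite set $\FF$, an open set
$U\supset K\cap S$ in $G$, and open sets $O_F\subset\Sigma$ $(F\in\FF)$
covering $\{H:H\subset S\}$, such that
\[T_SF(e)<1+\epsilon\quad\text{and}\quad
T_HF(u)>1\qquad(F\in\FF,\ H\in O_F,\ u\in U).\]
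Since $K$ misses the closed set $S\setminus U$, so does $KB_0$ for some
$B_0\in\KK$. We may choose $V_1$ so small that:
\begin{enumerate}
\item[(a)] $S_y\in\bigcup_FO_F$ for all $y\in V_1$, because $Y$ is closed and
$\Sigma$ is compact;
\item[(b)] $(KB_0\setminus U)\cdot V_1$ misses $V_1$, because
$KB_0\setminus U$ is compact and misses $S$;
\item[(c)] $V_1$ misses $\{u\cdot z:T_SF(u)\geq1+\epsilon\}$ for each
$F\in\FF$, because this set is compact and does not contain $z$.
\end{enumerate}
Let $y\in V_1$, and choose $F$ with $S_y\in O_F$. By (b), $T_{S_y}F(u)>1$
whenever $u\in KB_0$ and $u\cdot y\in V_1$. So Lemma~\ref{lem-measures}(1)
gives the first inequality. Together with (c), it also gives the second.
\end{proof}

\begin{thm}\label{thm-upper}
Let $f$ be $(K,\epsilon)$-flat and let $V_0$ be an open neighbourhood of $z$.
There are an open neighbourhood $V\subset V_0$ of $z$ and a real number $c$,
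with $0<c\leq\nu_z^f(V)$, such that
\[\nu_x^f(V)\leq(1+2\epsilon)\,c\,\sep(x,V_0,K)\qquad\text{for all }x\in X.\]
\end{thm}

\begin{proof}
Take $B_0$, $V_1$ and $\FF$ from Lemma~\ref{lem-dominate}. Choose $B\in\KK$
with $B\subset B_0$ and $B\cdot z\subset V_0\cap V_1$. Put
$c=\nu_z^f(B\cdot z)=\nu_S^f(BS/S)$, so that $0<c<\infty$. By regularity of
the finite measures $\mu_z^F$, the set $B\cdot z$ has a compact neighbourhood
$W\subset V_0\cap V_1$ such that
\[\max_{F\in\FF}\mu_y^F(W)<(1+2\epsilon)c\]
for $y=z$. By upper semicontinuity this holds for all $y$ in an open
neighbourhood $V_2\subset V_1$ of $z$. Put $V=(\Int W)\cap B\cdot V_2$. This
open set contains $B\cdot z$, so $c\leq\nu_z^f(V)$.

If $y'\in V$, then $y'\in B\cdot y$ for some $y\in V_2$, and
\[\nu_{y'}^f(V\cap K\cdot y')\leq\nu_y^f(W\cap KB_0\cdot y)<(1+2\epsilon)c.\]
We may assume that $\sep(x,V_0,K)$ is finite. As $y'$ runs through a maximal
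$K$-separated subset of $V\cap G\cdot x$, the sets $K\cdot y'$ cover
$V\cap G\cdot x$. Summing gives the result.
\end{proof}

\section{Sheets and bounds on multiplicity numbers}\label{sec-mult}

Let $l\geq0$. A \emph{system of $l$ sheets} for $(x_n)$ consists of points
$y_n^{(j)}\in G\cdot x_n$ and closed subgroups $H_j\subset S$, for
$1\leq j\leq l$, such that $y_n^{(j)}\to z$, $S_{y_n^{(j)}}\to H_j$ and, for
each $K\in\KK$ and $i\neq j$, eventually $y_n^{(j)}\notin K\cdot y_n^{(i)}$.
Its \emph{index} is $\kappa=\sum_j[S:H_j]$. The system is \emph{complete} if
there are $K_0\in\KK$ and an open neighbourhood $V_0$ of $z$ such that,
eventually,
\begin{equation}\label{eq-complete}
V_0\cap G\cdot x_n\subset\bigcup_{j=1}^lK_0\cdot y_n^{(j)}.
\end{equation}

\begin{lemma}\label{lem-sheets}
If $(x_n)$ converges $k$-times to $z$, then some subnet has a system of $k$
sheets. If it does not, then some subnet has a complete system of fewer than
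$k$ sheets.
\end{lemma}

\begin{proof}
In the first case, index a subnet by the triples $(n,V,K)$ with
$\sep(x_n,V,K)\geq k$. For each triple choose $k$ points forming a
$K$-separated subset of $V\cap G\cdot x_n$. Along a further subnet their
stability subgroups converge, and the limits lie in $S$ because $Y$ is
closed.

In the second case, let $l<k$ be the least non-negative integer for which
there are $V_0$ and $K_0$ with $\sep(x_n,V_0,K_0)\leq l$ frequently. Pass to
the subnet on which this inequality holds. By minimality it converges
$l$-times, so a further subnet has a system of $l$ sheets. Eventually the
$y_n^{(j)}$ form a maximal $K_0$-separated subset of $V_0\cap G\cdot x_n$,
which gives \eqref{eq-complete}.
\end{proof}

\begin{prop}\label{prop-index}
Suppose that $(x_n)$ has a complete system of sheets of finite index
$\kappa$. For every gauge $f$ and every compact $W\subset V_0$, the number
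$\limsup_n\nu_{x_n}^f(W)$ is finite and at most $\kappa\,\nu_z^f(W)$.
\end{prop}

\begin{proof}
Given $\epsilon>0$, choose $F_0\in C_c(G)^+$ such that
$T_SF_0\leq1+\epsilon$ everywhere and $T_SF_0>1$ on $K_0$. Fix $j$, and write
$H=H_j$ and $y_n=y_n^{(j)}$. Let $S=\bigsqcup_iHs_i$ and put
$F(u)=\sum_iF_0(us_i)$. Since $H$ is open in $S$, we may compute $T_H$ with
$\alpha_H=\alpha_S|_H$. Then $D_f(u,H)\leq D_f(u,S)$ and
$\int_HF(uh)\,d\alpha_H(h)=\int_SF_0(us)\,d\alpha_S(s)$. Hence
$T_HF\geq T_SF_0>1$ on $K_0$, and so eventually $T_{S_{y_n}}F>1$ on $K_0$.
Therefore
\begin{align*}
\limsup_n\nu_{x_n}^f(W\cap K_0\cdot y_n)&\leq\limsup_n\mu_{y_n}^F(W)\\
&\leq\mu_z^F(W)=[S:H]\,\mu_z^{F_0}(W).
\end{align*}
The last term is finite and at most $[S:H](1+\epsilon)\nu_z^f(W)$. Sum over
$j$, use \eqref{eq-complete}, and let $\epsilon\to0$.
\end{proof}

We turn to multiplicities. As in \cite[Theorem~2.3]{AD}, lower bounds will
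come from translated vectors with disjoint supports. As in
\cite[\S3]{AaH}, upper bounds will come from the Hilbert--Schmidt norm
$\|\cdot\|_2$.

\begin{lemma}\label{lem-continuity}
\begin{enumerate}
\item For $F,F'\in C_c(G)$ and $a$ in the unitisation of $A$, the function
$(y,H)\mapsto\langle\pi_{y,H}(a)[F]_H,[F']_H\rangle$ is continuous on $Y$.
\item For $b\in C_c(G\times X)$ and compact $E\subset G$, the function
$(y,H)\mapsto\|Q_E\pi_{y,H}(b)\|_2^2$ is finite and upper semicontinuous on
$Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $(u,H)\mapsto[F]_H(u)$ is continuous. So (1) follows from
\eqref{eq-inner} and \eqref{eq-action} when $a=1$ or $a\in C_c(G\times X)$,
and then in general by approximation.

For (2), put $b_{u,y}(w)=b(uw^{-1},u\cdot y)\Delta_G(uw^{-1})^{1/2}$. Then
$(\pi_{y,H}(b)\xi)(u)=\langle\xi,[\overline{b_{u,y}}]_H\rangle$. The function
\[\beta(u,y,H)=\|[\overline{b_{u,y}}]_H\|^2/D_f(u,H)\]
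is right $H$-invariant in $u$, and is jointly continuous by
\eqref{eq-inner}. Summing over an orthonormal basis, with Dini's theorem to
justify the interchange of sum and integral, we get
\[
\|Q_E\pi_{y,H}(b)\|_2^2=\int_{EH/H}\beta\,d\nu_H^f
=\inf_F\int_GF(u)\beta(u,y,H)\,d\nu(u).
\]
The infimum is over those $F\in C_c(G)^+$ with $T_HF>1$ on $E$. For fixed $F$
this condition is open in $H$, and the last integral is continuous in
$(y,H)$. This proves (2).
\end{proof}

\begin{lemma}\label{lem-test}
Let $H_1,\dots,H_l$ be closed subgroups of finite index in $S$, and let
$\sigma\in\hat S$ occur $m\geq0$ times in $\bigoplus_j\ell^2(S/H_j)$. Let
$\phi$ be a pure state associated with $\rho=\Ind(z,\sigma)$, let
$E\subset G$ be compact, let $B\in\KK$ and let $0<\epsilon<1/2$. Then there
is $b\in C_c(G\times X)$ such that:
\begin{enumerate}
\item $\sum_j\|Q_E\pi_{z,H_j}(b)\|_2^2<m+\epsilon$;
\item for each $\chi\in C_c(X)$ equal to $1$ on $B\cdot z$ there is
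$N\in\NN$ such that $(1-2\epsilon)\,d(\pi,\phi,N)\leq\|\pi(\chi b)\|_2^2$ for
all representations $\pi$ of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be a unit vector for $\rho$ which gives $\phi$, and let $\eta'$ be
a unit vector for $\rho$ supported in $BS/S$. Choose $b_0\in C_c(G\times X)$
with $\|b_0\|\leq1$ and
$|\langle\rho(b_0)\eta',\eta'\rangle|^2>1-\epsilon$. The representation
$\Pi=\bigoplus_j\pi_{z,H_j}$ is a finite sum of irreducible representations,
exactly $m$ of which are equivalent to $\rho$. By
Lemma~\ref{lem-continuity}, $Z=\bigoplus_jQ_E\pi_{z,H_j}(b_0)$ is a
Hilbert--Schmidt operator, and $\|Z\|\leq1$.

Let $\theta=\langle\,\cdot\,,\eta\rangle\eta'$. Let $\Theta$ act as $\theta$
on each copy of $\rho$ in $\Pi$ and as $0$ on the other summands. By
Kaplansky's density theorem there is a net $(b_i)$ in $C_c(G\times X)$ such
that $(\rho\oplus\Pi)(b_i)$ is bounded and tends $*$-strongly to
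$\theta\oplus\Theta$. Then
\[
\|Z\Pi(b_i)\|_2^2\to\|Z\Theta\|_2^2\leq m,\qquad
\langle\rho(b_0b_i)\eta,\eta'\rangle\to\langle\rho(b_0)\eta',\eta'\rangle.
\]
So some $b=b_0b_i$ satisfies both (1) and
$|\langle\rho(b)\eta,\eta'\rangle|^2>1-\epsilon$.

Given $\chi$, put $a=\chi b$. Since $\overline\chi$ fixes $\eta'$, we have
$\phi(a^*a)\geq|\langle\rho(a)\eta,\eta'\rangle|^2>1-\epsilon$. Let
$N=\{\psi:|\psi(a^*a)|<\epsilon\}$. Every unit vector $\xi$ whose state lies
in $\phi+N$ has $\|\pi(a)\xi\|^2>1-2\epsilon$, and (2) follows.
\end{proof}

For compact $G$, the next result is closely related to the trace formulae of
\cite[\S3]{AaH4}.

\begin{prop}\label{prop-total}
If $(x_n)$ has a system of sheets of index $\kappa$, then
\[\sum_{\sigma\in\hat S}(\dim\sigma)\,M_L(\Ind(z,\sigma),(\pi_{x_n}))
\geq\kappa,\]
with equality if the system is complete.
\end{prop}

\begin{proof}
Put $\tau=\bigoplus_j\Ind_{H_j}^S1$ and
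$\Pi=\bigoplus_j\pi_{z,H_j}\simeq\Ind(z,\tau)$; note that $\dim\tau=\kappa$.
Given $F_1,\dots,F_l\in C_c(G)$, let $\xi=([F_j]_{H_j})_j$. Let $\xi_n$ be
the sum of the vectors $[F_j]$ for the representations $\pi_{y_n^{(j)}}$, all
regarded as vectors for $\pi_{x_n}$. The $j$th summand is supported in
$E\cdot y_n^{(j)}$ for a compact $E$ independent of $n$. The same is true of
its image under $\pi_{x_n}(b)$, for fixed $b\in C_c(G\times X)$. So the cross
terms between different sheets eventually vanish. By
Lemma~\ref{lem-continuity}(1) and approximation,
\[\langle\pi_{x_n}(a)\xi_n,\xi_n'\rangle\to\langle\Pi(a)\xi,\xi'\rangle\]
for any two such vectors and every $a$ in the unitisation of $A$. The vectors
$\xi$ are dense, so the Gram--Schmidt process gives
\begin{equation}\label{eq-contain}
\liminf_nd(\pi_{x_n},\phi,N)\geq d(\Pi,\phi,N)
\end{equation}
for all pure states $\phi$ and all $N\in\NN$.

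Regard $\Pi$ as a representation of $A_z$. If $\Pi(A_z)$ consists of compact
operators, then $\Pi$, and hence $\tau$, is a direct sum of irreducible
representations. By \eqref{eq-contain}, $M_L(\Ind(z,\sigma),(\pi_{x_n}))$ is
at least the multiplicity of $\sigma$ in $\tau$. The required inequality
follows.

Otherwise, the $C^*$-algebra generated by $\Pi(A_z)$ and the compact
operators has a pure state $\omega$ which vanishes on the compact operators.
By Glimm's lemma \cite[11.2.1]{D}, a state with this vanishing property is a
weak$^*$ limit of vector states. The unit vectors involved tend weakly to
$0$. Now $\omega\circ\Pi$ is a pure state of $A_z$, and convergence of states
to a state extends to the multiplier algebra. So on $A$ these vector states
converge to a pure state $\phi$ associated with some $\Ind(z,\sigma)$. A
weakly null net of unit vectors contains, beyond any index, arbitrarily large
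and arbitrarily nearly orthonormal finite families. Thus
$d(\Pi,\phi,N)=\infty$ for all $N$, and the sum is infinite by
\eqref{eq-contain}.

Finally, suppose that the system is complete and that $\kappa<\infty$. Let
$\sigma$ occur $m$ times in $\tau$. Apply Lemma~\ref{lem-test} with $E=K_0$,
with $B$ such that $B\cdot z\subset V_0$, and with $0\leq\chi\leq1$ supported
in $V_0$. By \eqref{eq-complete} and Lemma~\ref{lem-continuity}(2),
eventually
\[\|\pi_{x_n}(\chi b)\|_2^2
\leq\sum_j\|Q_{K_0}\pi_{y_n^{(j)}}(b)\|_2^2<m+\epsilon.\]
Hence $M_L(\Ind(z,\sigma),(\pi_{x_n}))\leq(m+\epsilon)/(1-2\epsilon)$. Let
$\epsilon\to0$ and sum over $\sigma$.
\end{proof}

When the stability subgroups converge, the same estimates work with no bound
on the number of sheets.

\begin{thm}\label{thm-d}
Suppose that the stability subgroups converge along $(x_n)$, and let $\phi$
be a pure state associated with $\pi_z$.
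\begin{enumerate}
\item For each $N\in\NN$ there are $K\in\KK$ and a neighbourhood $V$ of $z$
such that $d(\pi_{x_n},\phi,N)\geq\sep(x_n,V,K)$ eventually.
\item For each $K\in\KK$, each open neighbourhood $V_0$ of $z$ and each
$0<\epsilon<1/2$, there is $N\in\NN$ such that, eventually,
\[(1-2\epsilon)\,d(\pi_{x_n},\phi,N)\leq(1+\epsilon)\sep(x_n,V_0,K).\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose $F$ so that $[F]_S$ is a unit vector whose state lies in $\phi+N$.
By Lemma~\ref{lem-continuity}(1) and the hypothesis, there is a neighbourhood
$V$ of $z$ with the following property. Eventually, for all
$y\in V\cap G\cdot x_n$, the vector $[F]_{S_y}$ for $\pi_y$ is non-zero and
its normalisation has its state in $\phi+N$. This vector is supported in
$(\supp F)\cdot y$. So if $K\supset(\supp F)^{-1}\supp F$, then $K$-separated
points give orthogonal vectors for $\pi_{x_n}$.

(2) Choose $B\in\KK$ with $B\cdot z\subset V_0$. Apply Lemma~\ref{lem-test}
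with $l=1$, $H_1=S$, $\sigma=1$ and $E=KB$. By
Lemma~\ref{lem-continuity}(2) and the hypothesis, $z$ has an open
neighbourhood $V_1$ such that, eventually,
$\|Q_{KB}\pi_y(b)\|_2^2<1+\epsilon$ for all $y\in V_1\cap G\cdot x_n$. The
open set $V=V_0\cap B\cdot V_1$ contains $B\cdot z$. Choose
$0\leq\chi\leq1$ in $C_c(V)$ equal to $1$ on $B\cdot z$. If
$\sep(x_n,V_0,K)$ is finite, a maximal separated set shows that
$V\cap G\cdot x_n$ is covered by at most that many sets $KB\cdot y$ with
$y\in V_1\cap G\cdot x_n$. Hence, eventually,
\[\|\pi_{x_n}(\chi b)\|_2^2\leq(1+\epsilon)\sep(x_n,V_0,K).\]
Now use Lemma~\ref{lem-test}(2).
\end{proof}

\section{Main results}\label{sec-main}

We pass from open to compact neighbourhoods as in \cite[Lemma~5.1]{AaH}.

\begin{lemma}\label{lem-compact}
Let $0<R'<R$. Suppose that $\liminf_n\nu_{x_n}^f(V)\geq R\,\nu_z^f(V)$ for
all sufficiently small open neighbourhoods $V$ of $z$. Then $z$ has a base of
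compact neighbourhoods $W$ with
$\liminf_n\nu_{x_n}^f(W)\geq R'\nu_z^f(W)$.
\end{lemma}

\begin{proof}
It suffices to find arbitrarily small $W$ with
$R\,\nu_z^f(\Int W)\geq R'\nu_z^f(W)$. If $\nu_z^f$ is infinite on every
neighbourhood of $z$, any $W$ will do. Otherwise let $V$ be small and open
with $\nu_z^f(V)<\infty$. By inner regularity there is a compact
neighbourhood $W\subset V$ of $z$ with $R\,\nu_z^f(\Int W)\geq R'\nu_z^f(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(1) $\Longrightarrow$ (2). Let $0\leq c<\nu_z^f(V)$. There is a compact
$E\subset G$ with $E\cdot z\subset V$ and $c<\nu_z^f(E\cdot z)$.
Proposition~\ref{prop-lower} gives $\liminf_n\nu_{x_n}^f(V)\geq kc$.

(2) $\Longrightarrow$ (3) is clear, and (3) $\Longrightarrow$ (4) follows
from Lemma~\ref{lem-compact}.

(4) $\Longrightarrow$ (1). Suppose that (1) fails. Since (4) passes to
subnets, Lemma~\ref{lem-sheets} lets us assume that there is a complete
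system of $l\leq k-1$ sheets. Choose $\epsilon>0$ with $l(1+\epsilon)<R$. By
Proposition~\ref{prop-flat}(1) there is a $(K_0,\epsilon)$-flat gauge $f$.
Take $V_1$ and $\FF$ from Lemma~\ref{lem-dominate}, and let
$W\subset V_0\cap V_1$ be any compact neighbourhood of $z$. By
\eqref{eq-complete} and upper semicontinuity,
\[
\limsup_n\nu_{x_n}^f(W)
\leq\limsup_n\sum_{j=1}^l\max_{F\in\FF}\mu^F_{y_n^{(j)}}(W)
\leq l\max_{F\in\FF}\mu_z^F(W).
\]
The last term is finite and at most $l(1+\epsilon)\nu_z^f(W)$. Since
$\nu_z^f(W)>0$, it is strictly less than $R\,\nu_z^f(W)$. This contradicts
(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weak}]
(1) $\Longrightarrow$ (2). If $G\cdot z$ is not embedded, use
Lemma~\ref{lem-embedded} and Theorem~\ref{thm-main}. Suppose that it is
embedded, and let $K$ satisfy \eqref{eq-ktimes}. Choose $B\in\KK$ with
$B^6\subset K$, and a gauge $f$ supported in $B$. Every sufficiently small
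open neighbourhood $V$ of $z$ has $V\cap G\cdot z\subset B\cdot z$. So for
$0\leq c<\nu_z^f(V)$ there is a compact $E\subset B$ with
$E\cdot z\subset V$ and $c<\nu_z^f(E\cdot z)$. In
Proposition~\ref{prop-lower} we then have $L^{-1}L\subset B^6\subset K$, and
therefore $\liminf_n\nu_{x_n}^f(V)\geq kc$.

(2) $\Longrightarrow$ (3) is clear.

(3) $\Longrightarrow$ (1). Choose $\epsilon>0$ with $R/(1+2\epsilon)>k-1$. By
Proposition~\ref{prop-flat}(2), $f$ is $(K,\epsilon)$-flat for some $K$.
Theorem~\ref{thm-upper} gives $\liminf_n\sep(x_n,V_0,K)\geq R/(1+2\epsilon)$
for all small $V_0$. The left side is an integer or $\infty$, so
\eqref{eq-ktimes} holds.

If $G\cdot z$ is embedded, then (2) implies (5) by Lemma~\ref{lem-compact},
because $0<\nu_z^f(W)<\infty$ for small $W$.

Now let $(x_n)$ be universal. Then every limit infimum in (1)--(5) is a
limit, so none of the conditions is changed by passing to a subnet. If
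$(x_n)$ converges $k$-times, then (1) holds, and (4) holds by
Lemma~\ref{lem-sheets} and Proposition~\ref{prop-total}; so there is nothing
more to prove. Otherwise we may assume that there is a complete system of
sheets, of index $\kappa$ say. By Proposition~\ref{prop-total}, (4) is
equivalent to $\kappa\geq k$. If $\kappa<k$, then
Proposition~\ref{prop-index} shows that (5) fails and, together with
Lemma~\ref{lem-compact}, that (2) fails.

It remains to prove (1) when $\kappa\geq k$. Choose $k$ pairs $(j,s)$ with
$s\in S$, such that pairs with the same $j$ give different cosets $sH_j$.
Each of the $k$ nets $s\cdot y_n^{(j)}$ converges to $z$. Choose $K\in\KK$ so
small that $(s')^{-1}Ks$ misses $H_j$ whenever $(j,s)$ and $(j,s')$ are
distinct chosen pairs. These compact sets eventually miss $S_{y_n^{(j)}}$,
and then $s'\cdot y_n^{(j)}\notin Ks\cdot y_n^{(j)}$. Points coming from
different sheets are eventually $K$-separated by the definition of a system.
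So \eqref{eq-ktimes} holds for this $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-growth}]
Put $\mathbf s_K=\inf_V\liminf_n\sep(x_n,V,K)/k_n$, so that
$\mathbf s=\inf_K\mathbf s_K$. Dividing the inequality of
Proposition~\ref{prop-lower} by $k_n$ shows that $\mathbf s\leq\mathbf a_f$
for every gauge $f$. In the same way, Theorem~\ref{thm-upper} shows that
\[\mathbf a_f\leq(1+2\epsilon)\,\mathbf s_K
\qquad\text{whenever $f$ is $(K,\epsilon)$-flat.}\]
So $\inf_f\mathbf a_f=\mathbf s$ by Proposition~\ref{prop-flat}(1).

If the stability subgroups converge along $(x_n)$, then
$\mathbf s_K=\mathbf s$ for all $K$ by Lemma~\ref{lem-scale}. Hence
$\mathbf a_f=\mathbf s$ for all $f$ by Proposition~\ref{prop-flat}(2). The
two parts of Theorem~\ref{thm-d} give $\mathbf m\geq\mathbf s$ and
$\mathbf m\leq\mathbf s$.
\end{proof}

\begin{cor}\label{cor-five}
Suppose that the stability subgroups converge along $(x_n)$, and fix any
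gauge $f$. The following conditions are equivalent:
\begin{enumerate}
\item $(x_n)$ converges $k$-times in $X/G$ to $z$;
\item $M_L(\pi_z,(\pi_{x_n}))\geq k$;
\item $\liminf_n\nu_{x_n}^f(V)\geq k\,\nu_z^f(V)$ for all open neighbourhoods
$V$ of $z$;
\item there is $R>k-1$ such that $\liminf_n\nu_{x_n}^f(V)\geq R\,\nu_z^f(V)$
for all sufficiently small open neighbourhoods $V$ of $z$.
\end{enumerate}
If $G\cdot z$ is embedded, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item $z$ has a base of compact neighbourhoods $W$ such that
\[\liminf_n\nu_{x_n}^f(W)>(k-1)\nu_z^f(W).\]
\end{enumerate}
\end{cor}

\begin{proof}
Take $k_n=1$ in Theorem~\ref{thm-growth}. Then $\mathbf s$ is an integer or
$\infty$, so (1), (2) and (4) are equivalent. By Theorem~\ref{thm-main}, (1)
implies (3), which implies (4). For an embedded orbit, (4) implies (5) by
Lemma~\ref{lem-compact}. If (1) fails, some subnet has a complete system of
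$l<k$ sheets. By hypothesis every $H_j$ equals $S$, so the index is $l$, and
(5) fails by Proposition~\ref{prop-index}.
\end{proof}

For free second-countable actions this gives \cite[Theorem~1.1]{AaH}.

\section{Examples}\label{sec-examples}

The first three examples account for the form of Theorems~\ref{thm-main}
and~\ref{thm-weak}. The last illustrates Theorem~\ref{thm-growth}.

\begin{example}\label{ex-Z}
Let $G=\Z$ and $L\geq1$. Let $X$ be the one-point compactification of
$\mathbb N\times\Z/L\Z$, with $z$ the fixed point at infinity, and let
$x_n=(n,0)$. The sequence converges once but not twice, and it converges
weakly $L$-times. For each neighbourhood $V$ of $z$, eventually
\[
\frac{\nu_{x_n}^f(V)}{\nu_z^f(V)}
=\frac{L\max_j\sum_{i\in j+L\Z}f(i)}{\sum_if(i)}.
\]
As $f$ varies this takes every value in $[1,L]$. The limits of $(\pi_{x_n})$
come from the $L$ characters of $\Z/L\Z$, each with multiplicity one.

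Suppose that we tried to replace the $\nu_x^f$ by one Haar measure on each
group $\Z/L\Z$ $(L\geq0)$, with mass $w_L$ at each point. The implication
(3) $\Longrightarrow$ (1) of Theorem~\ref{thm-main}, with $k=2$, would force
$Lw_L\leq w_1$. Now let $X'=\Z\sqcup\bigsqcup_{L\geq1}\Z/L\Z$, where the
points of the finite orbits are isolated and $j\in\Z$ has the basic
neighbourhoods $\{j\}\cup\{j+L\Z:L\geq L_0\}$. The points $0+L\Z$ converge to
$0\in\Z$, but the measure ratios $w_L/w_0$ tend to $0$. So the implication
(1) $\Longrightarrow$ (3) would fail for $k=1$.

If, in the construction of $X$, the periods of the $x_n$ alternate between
$2$ and $3$, then the sequence converges weakly twice. But only the trivial
character gives a limit of $(\pi_{x_n})$, and the sum in
Theorem~\ref{thm-weak}(4) is $1$. So universality cannot be omitted there.
\end{example}

\begin{example}\label{ex-free}
Let a non-amenable discrete group $G$ act by translation on its one-point
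compactification $G\cup\{z\}$. The constant sequence $x_n=e$ converges
$k$-times to $z$ for every $k$. On $G$, the representation $\pi_{x_n}$ is the
regular representation and $\pi_z$ is the trivial one. Hence
$M_L(\pi_z,(\pi_{x_n}))=0$.
\end{example}

\begin{example}\label{ex-motion}
Let $G=\R^2\rtimes\mathrm{SO}(2)$ and $H=\Z^2$. Let $X$ be the one-point
compactification of $\mathbb N\times G/H$, with $z$ at infinity, and let
$x_n=(n,H)$. Since $G/H$ is compact, $(x_n)$ does not converge twice. For
every neighbourhood $W$ of $z$, the ratio $\nu_{x_n}^f(W)/\nu_z^f(W)$ is
eventually equal to $R_f=\nu_H^f(G/H)/\int f\,d\nu$. We claim that $R_f>1$
for every gauge $f$.

Each occupation measure $\mu_y^f$ on $G/H$ has mass $\int f\,d\nu$ and is
dominated by $\nu_H^f$. So if $R_f\leq1$, these measures all coincide. For
$m\in\Z^2\setminus\{0\}$, the function
$\xi_m(v,\theta)=\exp(2\pi i\,\theta m\cdot v)$ is right $H$-invariant, and
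\[\int_Gf(s)\,\xi_m(s(v,\theta))\,d\nu(s)=\hat p(\theta m)\,\xi_m(v,\theta).\]
Here $p$ is the image of $f\nu$ under
$(w,\vartheta)\mapsto\vartheta^{-1}w$, and
$\hat p(\zeta)=\int e^{2\pi i\zeta\cdot w}\,dp(w)$. The left side does not
depend on $v$, so $\hat p(\theta m)=0$ for all $\theta$. Thus
$t\mapsto\hat p(t,0)$ is an entire function of exponential type which is
non-zero at $0$ and vanishes at $\sqrt{a^2+b^2}$ for all non-zero
$(a,b)\in\Z^2$. For any positive integer $J$, these numbers are distinct when
$0\leq b<J$ and $a>J^2$. So the number of zeros in $[0,r]$ is not $O(r)$.
This contradicts Jensen's formula and proves the claim.
\end{example}

\begin{example}
In Rieffel's free action of $\R$, described in \cite[Example~6.1]{AaH}, the
orbit of $x_n$ passes a limit point $z$ along $L_n+1$ parallel segments, at
time intervals $2n+1$. If $V$ is a small box about $z$ and $K\supset[-1,1]$,
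then $\sep(x_n,V,K)=L_n+1$ eventually. When $L_n\to\infty$,
\cite[Lemma~6.2]{AaH} gives $M_L(\pi_z,(\pi_{x_n}))=\infty$.
Theorem~\ref{thm-growth} sharpens this to
\[\inf_{N\in\NN}\liminf_n\frac{d(\pi_{x_n},\phi,N)}{L_n+1}=1.\]
\end{example}

\end{document}
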